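\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\1}{\mathbf 1}

\title{A short proof of the rate of propagation of chaos for diffusive particle systems under a sub-gaussian drift condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

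\paragraph{Abstract:} We give a one-page proof of Jabir's theorem that, under a sub-gaussian condition on the fluctuations of a path dependent drift, $k$ out of $N$ interacting diffusions are within $O(\sqrt{k/N})$ of their McKean-Vlasov limit in total variation on path space. After the Girsanov transformation, the proof consists of one consequence of the Cauchy-Schwarz inequality, used twice. It needs no property of relative entropy, no stopping time and no martingale moment inequality. The constant is explicit and dimension free. Two examples show that neither the rate nor the exponential growth of the constant in time can be avoided.

\section{Introduction}

We consider, on a finite time interval $[0,T]$, the system of $N$ particles in $\er^d$
\begin{equation}\label{eq:particles}
\left\{
\begin{aligned}
&dX^{i,N}_t=c(t,X^{i,N})\,dt+A(t,X^{i,N})\Big(B\big(t,X^{i,N};\overline\mu^{N,N}\big)\,dt+dW^i_t\Big),\quad 1\le i\le N,\\
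&\overline\mu^{N,N}=\frac1N\sum_{j=1}^N\delta_{X^{j,N}},\qquad (X^{1,N}_0,\dots,X^{N,N}_0)\sim(\mu^0)^{\otimes N},
\end{aligned}
\right.
\end{equation}
driven by independent $m$-dimensional Brownian motions. The coefficients $c(t,x)\in\er^d$, $A(t,x)\in\er^{d\times m}$ and $B(t,x;\nu)\in\er^m$ are measurable functions of the time $t$, a continuous path $x$ and a probability measure $\nu$ on paths. They depend on $x$ and $\nu$ only through their restrictions to $[0,t]$. The matrix $A$ may be degenerate, so kinetic models are included. Chaos propagates if, for large $N$, a group of $k$ particles is close in law to $k$ independent solutions of the McKean-Vlasov equation
\begin{equation}\label{eq:MV}
dX^\infty_t=c(t,X^\infty)\,dt+A(t,X^\infty)\Big(B\big(t,X^\infty;P^\infty\big)\,dt+dW_t\Big),\qquad P^\infty=\Ll(X^\infty),\quad X^\infty_0\sim\mu^0.
\end{equation}

The main theorem of Jabir \cite[Theorem 2.1]{Jabir} bounds the total variation distance between these two laws by a multiple of $\sqrt{k/N}$. It assumes no regularity of $B$, only the moment condition $(\mathbf C)$ recalled below. The argument there combines the Burkholder-Davis-Gundy, Doob and Carlen-Kr\'ee inequalities with a chain of partially interacting systems. Qualitative results had been obtained from the same Girsanov transformation by Lacker \cite{Lacker18}. The better rate $k/N$ is now known for pairwise interactions (Lacker \cite{Lacker23}), and sharp rates are also available for smooth nonlinear ones (Arnese and Lacker \cite{ArneseLacker}). These results need more than $(\mathbf C)$, as Proposition \ref{prop:rate} shows.

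The simplest earlier route to the rate $\sqrt{k/N}$ that we know is the entropy method of Jabin and Wang \cite{JW16,JW18}, carried out on path space. It is written out for particular classes of interactions by Li, Wang and Wang \cite{LWW} and by Hao, Zhang and Zhao \cite{HZZ}, and it adapts to $(\mathbf C)$. After the Girsanov transformation it has five steps:
\begin{enumerate}
\item express the relative entropy of the whole system through the drift error;
\item bound the drift error by the entropy, using the Donsker-Varadhan inequality;
\item close this loop by Gronwall's lemma or by absorption on short intervals, which requires an a priori bound or a localisation to make the entropy finite;
\item pass from $N$ to $k$ particles by the tensorisation inequality for entropy;
\item return to total variation by Pinsker's inequality.
\end{enumerate}

We replace these steps by two applications of the inequality
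\begin{equation}\label{eq:key-intro}
\tE[U-V_t]\le\log\EE[e^U].
\end{equation}
Here $\EE$ and $\tE$ are the expectations for the independent and the interacting system, $V$ is the quadratic variation of the Girsanov local martingale, and $U$ is known at time $t$. The proof of \eqref{eq:key-intro} takes one line (Lemma \ref{lem:key}). The choice $U=2(V_t-V_s)$ bounds $\tE[V_t-2V_s]$, and hence $\tE[V_T]$. Since the cancellation takes place inside the expectation, $V_t$ need not be known beforehand to be integrable. Taking for $U$ a sum of indicators over disjoint groups of $k$ particles then gives the theorem.

Several of the underlying ideas are borrowed. Estimating exponential moments under the product law and transferring them to the particle system is the strategy of \cite{JW16,JW18}. Indeed \eqref{eq:key-intro} is a weak form of steps 1 and 2, which together give $V_t/2$ in place of $V_t$. Summing $(\mathbf C)$ into an exponential moment on short intervals comes from \cite{Jabir}; see also Della Maestra and Hoffmann \cite{DMH}. Splitting an exponential martingale by H\"older's inequality is a classical device from the proofs of the Kazamaki and Novikov criteria \cite[Chapter VIII]{RY}. Our last step merges the usual block proof of step 4 with the dual proof of step 5 (see \cite[Chapter 4]{BLM}). What this note adds is the observation that the weak form \eqref{eq:key-intro} can be had directly and is enough for the whole theorem.

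Section \ref{sec:main} states the theorem and Section \ref{sec:proof} contains its complete proof. Section \ref{sec:examples}, on which the proof does not depend, treats bounded kernels and the two sharpness examples. The textbook form of Girsanov's theorem that we use is recalled in the Appendix.

\medskip\noindent\textbf{Assumptions}: As usual, a weak solution is required to make $\int_0^T(|c|+|AB|+|A|^2)\,dt$ almost surely finite.

\smallskip\noindent$(\mathbf{A1})$ Equation \eqref{eq:MV} has a weak solution, and it is unique in law.

\smallskip\noindent$(\mathbf{A2})$ The system \eqref{eq:particles} has a weak solution, and it is unique in law.

\begin{remark}
In \cite{Jabir} the drift $AB$ is also assumed square integrable in time along these solutions, and the proof uses a further assumption $(\mathbf{A0})$ on the equation with $B=0$. We need neither. Uniqueness serves only to identify the law of \eqref{eq:particles} with the one constructed in Section \ref{sec:prelim}. Our proof therefore also covers the variant in \cite[Remark 1.1]{Jabir}, where this identification is assumed instead.
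\end{remark}

\noindent\textbf{Notation}: For $1\le k\le N$, set $P^{k,N}=\Ll(X^{1,N},\dots,X^{k,N})$ and $P^{k,\infty}=(P^\infty)^{\otimes k}$. Both are measures on $\Cc([0,T];\er^d)^k$. We write $\Vert P-Q\Vert_{TV,(0,T)}=\sup_\Gamma|P(\Gamma)-Q(\Gamma)|$, where $\Gamma$ ranges over the Borel subsets of this space.

\section{Main result}\label{sec:main}

Let $(X^{i,\infty},W^i)$, $1\le i\le N$, be independent copies of a weak solution of \eqref{eq:MV}, defined on the product filtered space $(\Omega,\Ff,(\Ff_t),\PP)$ with its usual augmentation. Write $\EE$ for the expectation under $\PP$, and define the drift errors
\[
\triangle B^{i,N}_t=B\Big(t,X^{i,\infty};\frac1N\sum_{j=1}^N\delta_{X^{j,\infty}}\Big)-B\big(t,X^{i,\infty};P^\infty\big).
\]

\begin{theorem}\label{thm:main}
Suppose that $(\mathbf{A1})$ and $(\mathbf{A2})$ hold, and that for some $0<\beta<\infty$,
\[
(\mathbf C)\qquad
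\EE\left[\left(\int_s^t\big|\triangle B^{i,N}_r\big|^2\,dr\right)^p\right]\le\frac{p!\,\beta^p(t-s)^p}{N^p}
\]
for all $0<s<t\le T$, all $1\le i\le N$ and all integers $p\ge1$. Then, for every $1\le k\le N$,
\[
\Vert P^{k,N}-P^{k,\infty}\Vert_{TV,(0,T)}\le 2\cdot4^{\beta T}\sqrt{\frac kN}.
\]
\end{theorem}

This is \cite[Theorem 2.1]{Jabir}, where the bound is written $C(1+\beta T)\sqrt{k/N}$ with $C$ depending on $T$, $m$ and $\beta$. We obtain $C=2\cdot4^{\beta T}/(1+\beta T)$, which is free of $m$. (The statement in \cite{Jabir} prints $N$ components on the left-hand side; its proof shows that $k$ are meant.) The last display of the proof in \cite{Jabir} goes beyond the statement and proposes a value of $C$ independent of $T$ and $\beta$. Proposition \ref{prop:time} shows that no such value exists.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preliminary on the Girsanov transformation}\label{sec:prelim}

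Define
\[
V_t=\sum_{i=1}^N\int_0^t\big|\triangle B^{i,N}_r\big|^2\,dr,\qquad L=\lceil4\beta T\rceil,\qquad t_l=\frac{lT}{L}\quad(0\le l\le L).
\]
Condition $(\mathbf C)$ extends to $s=0$ by monotone convergence, and Minkowski's inequality gives $\EE[(V_t-V_s)^p]\le p!\,\beta^p(t-s)^p$. Expanding the exponential, we get
\begin{equation}\label{eq:exp}
\EE\left[e^{2(V_{t_l}-V_{t_{l-1}})}\right]\le\sum_{p\ge0}\Big(\frac{2\beta T}{L}\Big)^p\le2,\qquad1\le l\le L.
\end{equation}
Set
\[
M_t=\sum_{i=1}^N\int_0^t\triangle B^{i,N}_r\cdot dW^i_r,\qquad Z_t=e^{M_t-V_t/2},
\]
so that $\langle M\rangle=V$. By \eqref{eq:exp}, Novikov's condition holds on each $[t_{l-1},t_l]$. Hence (Theorem \ref{thm:Girsanov}) $Z$ is a martingale, and under $d\tP=Z_T\,d\PP$ the processes $\widetilde W^i=W^i-\int_0^\cdot\triangle B^{i,N}_r\,dr$ are independent Brownian motions.

Substitute $dW^i_t=\triangle B^{i,N}_t\,dt+d\widetilde W^i_t$ in the equation for $X^{i,\infty}$. The added drift $A\,\triangle B^{i,N}$ is integrable in time, as both factors are square integrable, and $\tP=\PP$ on $\Ff_0$. So $(X^{1,\infty},\dots,X^{N,\infty})$ solves \eqref{eq:particles} under $\tP$, and by $(\mathbf{A2})$ its law under $\tP$ is $P^{N,N}$. This law is exchangeable, because $Z_T$ is symmetric in the i.i.d.\ pairs $(X^{i,\infty},W^i)$. We write $\tE$ for the expectation under $\tP$.

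\subsection{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:key}
Let $0\le t\le T$, and let $U$ be a real $\Ff_t$-measurable random variable with $\EE[e^U]<\infty$. Then
\[
\tE[U-V_t]\le\log\EE[e^U].
\]
\end{lemma}

\begin{proof}
The process $e^{2M-2V}=e^{2M-\langle2M\rangle/2}$ is a positive local martingale under $\PP$, so its expectation is at most $1$. By the Cauchy-Schwarz inequality,
\[
\tE\big[e^{(U-V_t)/2}\big]=\EE\big[e^{U/2}\,e^{M_t-V_t}\big]\le\EE\big[e^U\big]^{1/2}\,\EE\big[e^{2M_t-2V_t}\big]^{1/2}\le\EE\big[e^U\big]^{1/2}.
\]
In particular $(U-V_t)^+$ is $\tP$-integrable, and Jensen's inequality gives the claim.
\end{proof}

\noindent\emph{First application: the drift error.} Take $t=t_l$ and $U=2(V_{t_l}-V_{t_{l-1}})$. By \eqref{eq:exp}, the lemma gives
\[
\tE\big[V_{t_l}-2V_{t_{l-1}}\big]\le\log2.
\]
Since $V_0=0$, induction on $l$ shows that $V_{t_l}$ is $\tP$-integrable, with $\tE[V_{t_l}]\le(2^l-1)\log2$. As $\log 2<3/4$,
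\begin{equation}\label{eq:energy}
\tE[V_T]\le\tfrac34\,2^L.
\end{equation}

\noindent\emph{Second application: the marginals.} Fix a Borel set $\Gamma\subset\Cc([0,T];\er^d)^k$. Put $\varepsilon=P^{k,N}(\Gamma)-P^{k,\infty}(\Gamma)$, $n=\lfloor N/k\rfloor$, and
\[
\xi_j=\1_\Gamma\big(X^{(j-1)k+1,\infty},\dots,X^{jk,\infty}\big)-P^{k,\infty}(\Gamma),\qquad1\le j\le n.
\]
Under $\tP$, each $\xi_j$ has mean $\varepsilon$, by exchangeability. Under $\PP$, the $\xi_j$ are independent and centred, with variance at most $1/4$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\EE[e^{\varepsilon\xi_j}]\le1+\varepsilon^2/4$. The lemma with $t=T$ and $U=\varepsilon(\xi_1+\dots+\xi_n)$ therefore gives
\[
n\varepsilon^2-\tE[V_T]\le n\log(1+\varepsilon^2/4)\le n\varepsilon^2/4.
\]
With \eqref{eq:energy}, this yields $n\varepsilon^2\le2^L$. Finally $n\ge N/(2k)$ and $L\le4\beta T+1$, so
\[
\varepsilon^2\le4\cdot16^{\beta T}\,\frac kN.
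\]
Taking the supremum over $\Gamma$ proves the theorem.\hfill$\square$

\section{An application and two sharpness examples for Theorem \ref{thm:main}}\label{sec:examples}

\subsection{Application to bounded interaction kernels}

The next statement covers the elliptic and kinetic models of \cite[Section 4.1]{Jabir}. Our $b$ is the kernel written $\sigma^{-1}b$ there, and $(\mathbf C)$ is checked in the same way.

\begin{corollary}
Suppose that $(\mathbf{A1})$ and $(\mathbf{A2})$ hold, and that $B(t,x;\nu)=\int b(t,x,y)\,\nu(dy)$, with $b$ measurable, non-anticipative and bounded in norm by $K>0$. Then Theorem \ref{thm:main} applies with $\beta=16mK^2$.
\end{corollary}

\begin{proof}
A given coordinate of $N\triangle B^{i,N}_t$ is a sum $\eta_1+\dots+\eta_N$ with $|\eta_i|\le2K$. Conditionally on $X^{i,\infty}$, the $\eta_j$ with $j\ne i$ are independent and centred, and they take values in an interval of length $2K$. Hoeffding's inequality \cite[Theorem 2.8]{BLM} gives $\PP(|\sum_{j\ne i}\eta_j|>r)\le2e^{-r^2/(2NK^2)}$. Integrating, $\EE[|\sum_{j\ne i}\eta_j|^{2p}]\le p!\,(4NK^2)^p$. The term $\eta_i$ obeys the same bound, so the full sum has $2p$-th moment at most $p!\,(16NK^2)^p$. Minkowski's inequality in $L^p$, over the $m$ coordinates and over time, gives $(\mathbf C)$.
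\end{proof}

\subsection{Sharpness in $T$ and in $k/N$}

In both examples the mean of a measure without a first moment is set to $0$. The equations can be solved explicitly, and $(\mathbf{A1})$ and $(\mathbf{A2})$ hold for every initial law. We denote by $G$ a standard normal variable and by $\Phi$ its distribution function. Since $\EE[G^{2p}]\le2^pp!$, Minkowski's inequality shows that $(\mathbf C)$ holds with $\beta=2v$ whenever each $|\triangle B^{i,N}_t|$ is the modulus of a centred real Gaussian variable of variance at most $v/N$.

\begin{proposition}\label{prop:time}
Let $d=m=1$, $\mu^0=\delta_0$, $A=1$, $c(t,x)=-x_t$ and $B(t,x;\nu)=2\int y_t\,\nu(dy)$. Then $(\mathbf C)$ holds with $\beta=4$ for all $N$ and $T$, while
\[
\Vert P^{1,N}-P^{1,\infty}\Vert_{TV,(0,T_N)}\ge0.3\qquad\text{for }T_N=\tfrac12\log(1+4N).
\]
Thus any valid factor in front of $\sqrt{k/N}$ is at least $0.15\sqrt{e^{2T}-1}$ at $T=T_N$.
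\end{proposition}

\begin{proof}
The mean of $X^\infty_t$ solves $u'=u$ with $u(0)=0$, so it vanishes. Hence $X^\infty$ is a centred Ornstein-Uhlenbeck process with variance at most $1/2$. Then $\triangle B^{i,N}_t=\frac2N\sum_jX^{j,\infty}_t$ is centred Gaussian with variance at most $2/N$, which gives $(\mathbf C)$.

The average $S=\frac1N\sum_iX^{i,N}$ solves $dS_t=S_t\,dt+\frac1N\sum_idW^i_t$. Its variance at time $T_N$ is $(e^{2T_N}-1)/(2N)=2$. By exchangeability and convexity, the centred Gaussian variable $X^{1,N}_{T_N}$ has variance at least $2$. The probabilities of the event $\{|x_{T_N}|\le1\}$ under the two laws therefore differ by at least $2\Phi(\sqrt2)-2\Phi(1/\sqrt2)>0.3$.
\end{proof}

\begin{proposition}\label{prop:rate}
Let $d=m=2$, $\mu^0=\delta_0$, $A=I$, $c=0$ and $B(t,x;\nu)=\big(0,\1_{\{t\le1\}}|\int y^{(1)}_t\,\nu(dy)|\big)$. Then $(\mathbf C)$ holds with $\beta=2$ for all $N$ and $T$, and there is $a>0$ such that
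\[
\Vert P^{k,N}-P^{k,\infty}\Vert_{TV,(0,1)}\ge a\sqrt{k/N}\qquad\text{for all }1\le k\le N.
\]
\end{proposition}

\begin{proof}
The limit process is a planar Brownian motion. The process $w=N^{-1/2}\sum_jW^{j,(1)}$ is a standard Brownian motion, and $|\triangle B^{i,N}_t|=\1_{\{t\le1\}}|w_t|/\sqrt N$, which gives $(\mathbf C)$.

Consider the sum of the second coordinates of the $k$ paths at time $1$, divided by $\sqrt k$. Under $P^{k,\infty}$ it has the law of $G$. Under $P^{k,N}$ it has the law of $G+\sqrt{k/N}\,D$, where $D=\int_0^1|w_t|\,dt$ is independent of $G$. The probabilities that it is positive differ by
\[
\EE\big[\Phi(\sqrt{k/N}\,D)-\tfrac12\big]\ge\sqrt{k/N}\;\EE\big[\Phi(D)-\tfrac12\big],
\]
by concavity of $\Phi$ on $[0,\infty)$. The last expectation is positive and does not depend on $k$ or $N$.
\end{proof}

\section{Appendix}

\textbf{Girsanov's theorem under a piecewise Novikov condition}:

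\begin{theorem}[{\cite[Chapter 3, Theorem 5.1 and Corollary 5.14]{KS}}]\label{thm:Girsanov}
Let $W$ be a multidimensional $(\Ff_t)$-Brownian motion and $\theta$ a progressively measurable process of the same dimension. Suppose that, for some partition $0=t_0<\dots<t_L=T$,
\[
\EE\left[\exp\left(\frac12\int_{t_{l-1}}^{t_l}|\theta_r|^2\,dr\right)\right]<\infty,\qquad1\le l\le L.
\]
Then $Z_t=\exp\big(\int_0^t\theta_r\cdot dW_r-\frac12\int_0^t|\theta_r|^2\,dr\big)$ is a martingale on $[0,T]$, and $W-\int_0^\cdot\theta_r\,dr$ is an $(\Ff_t)$-Brownian motion on $[0,T]$ under the probability measure $Z_T\,d\PP$.
\end{theorem}

\end{document}
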